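\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\pt}{\mathrm{pt}}
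\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\M}{M}

\title{Higher rank Donaldson--Thomas invariants of arbitrary threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct higher rank Donaldson--Thomas invariants of an arbitrary smooth projective $3$-fold, with no vanishing assumption on $\Ext^3$. They come from a virtual class on the moduli space of stable Higgs sheaves with values in the canonical bundle, restricted to a fibre of the Hitchin map. When the canonical bundle is ample we compute them in all ranks and for all Chern classes: they vanish outside one explicit family of classes, where they are given by the virtual invariants of Quot schemes of points. When there is a smooth connected spectral cover, as happens in suitable ranks on every smooth minimal $3$-fold of positive Kodaira dimension, we express the theory through the rank one theory of the cover, signs included.
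\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth projective $3$-fold over $\CC$ with canonical bundle $K$. Thomas \cite{Th} constructs a virtual class on a moduli space of stable sheaves $E$ with fixed determinant under the hypothesis
\begin{equation}\label{thomas}
\Ext^3(E,E)_0=0 .
\end{equation}
This is automatic in rank one, and it holds in all ranks if $Y$ is Fano or Calabi--Yau. In general it fails, and the deformation complex has three terms.

Mizyuk \cite{Miz} overcomes the analogous difficulty for zero-dimensional quotients of a fixed locally free sheaf $F$ of rank $r$. She constructs a zero-dimensional virtual class on $\Quot_Y(F,n)$ for every $Y$, and proves that its degrees $\mathsf Q^n_{Y,F}$ satisfy the formula conjectured by Ricolfi \cite{Ric}:
\begin{equation}\label{ricolfi}
\sum_{n\ge0}\mathsf Q^n_{Y,F}\,q^n=\M((-1)^rq)^{r\int_Yc_3(T_Y\otimes K)},\qquad \M(q)=\prod_{m\ge1}(1-q^m)^{-m}.
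\end{equation}
Our aim is to construct a higher rank theory for all Chern classes on all $3$-folds, and to find the place of \eqref{ricolfi} in it.

By Serre duality, $\Ext^3(E,E)_0^\vee$ is the space of trace-free Higgs fields $\phi\colon E\to E\otimes K$. We make them part of the moduli problem. Fix a polarisation $H$, a line bundle $\Lambda$ and a Chern character $v\in H^*(Y,\mathbb Q)$ of rank $r>0$. Let $N(v)$ be the moduli space of Gieseker stable torsion-free Higgs sheaves $(E,\phi)$ with $\ch E=v$, $\det E\simeq\Lambda$ and $\tr\phi=0$. It is usually not compact. The characteristic polynomial gives the Hitchin map
$$h\colon N(v)\to B\coloneqq\bigoplus_{i=2}^rH^0(Y,K^i).$$
Call $b\in B$ \emph{good} if it is not the characteristic polynomial of a strictly semistable Higgs sheaf with these invariants. Every $b$ is good if $r$ and $\Lambda\cdot H^2$ are coprime. Put
$$\vd(v)\coloneqq\chi(\oo_Y)-\chi(v,v),\qquad d(v)\coloneqq\vd(v)-\dim B.$$

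\begin{theor}\label{thm1}
For every smooth projective $3$-fold $Y$ there is a canonical class
$$[N(v)]^\vir\in A_{\vd(v)}(N(v))$$
with the following properties.
\begin{enumerate}
\item On the open locus of stable sheaves satisfying \eqref{thomas} it is the class of Thomas.
\item If $b$ is good, the fibre $N(v)_b$ is projective. The descendent integrals over
$$[N(v)_b]^\vir\coloneqq b^![N(v)]^\vir\in A_{d(v)}(N(v)_b)$$
are independent of $b$ and invariant under deformations of $(Y,H,\Lambda,v)$.
\item If $h^0(K^r)\ge2$, a general $b$ is good for every $v$, and these integrals are independent of $H$.
\end{enumerate}
\end{theor}

We call these integrals the rank $r$ Donaldson--Thomas invariants of $Y$, and write $\DT_Y(v)\coloneqq\deg[N(v)_b]^\vir$. If $Y$ is uniruled then $B=0$, and they are integrals over all of $N(v)$. If $K\cdot H^2<0$ they are the invariants of Thomas.

The second result shows that Quot schemes of points govern the part of the theory coming from Higgs bundles with point defects. Let $N^\lf\subset N(v)$ be the open locus of slope stable Higgs sheaves with $E$ locally free. Let $N^\lf_n\subset N(v-n[\pt])$ be the locus of Higgs sheaves whose double dual lies in $N^\lf$.

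\begin{theor}\label{thm2}
For every $Y$ and $v$ the locus $N^\lf_n$ is open, the double dual defines a projective morphism $\varpi_n\colon N^\lf_n\to N^\lf$, and
$$\sum_{n\ge0}q^n\,\varpi_{n*}[N^\lf_n]^\vir=\M((-1)^rq)^{r\int_Yc_3(T_Y\otimes K)}\cdot[N^\lf]^\vir .$$
\end{theor}

When $K$ is ample this determines all the invariants. For a line bundle $L$ on $Y$ put
$$F_L\coloneqq L\otimes(\oo_Y\oplus K^{-1}\oplus\dots\oplus K^{1-r}).$$

\begin{theor}\label{thm3}
Let $K$ be ample, $r\ge2$, and $H$ arbitrary. All rank $r$ invariants vanish unless $\Lambda\simeq\det F_L$ and $v=\ch F_L-n[\pt]$ for some $L$ and some $n\ge0$. In that case
$$\sum_{n\ge0}\DT_Y(\ch F_L-n[\pt])\,q^n=\epsilon\cdot|\Pic(Y)[r]|\cdot\M((-1)^rq)^{r\int_Yc_3(T_Y\otimes K)},$$
where $\epsilon=(-1)^{\ext^2(F_L,F_L)_0+\ext^3(F_L,F_L)_0}$.
\end{theor}

The last result reduces rank $r$ to rank one, at the level of cycles and with curves included. A point $b\in B$ defines a spectral cover $\pi\colon\Sigma\to Y$ of degree $r$ inside the total space of $K$. If $\Sigma$ is smooth and connected, then $(L,C)\mapsto\pi_*(L\otimes I_C)$ identifies $N(v)_b$ with a finite disjoint union of products $P\times\Hilb_{n,\beta}(\Sigma)$. Here $P$ is a connected component of $\{L\in\Pic\Sigma\mid\det\pi_*L\simeq\Lambda\}$, and $\Hilb_{n,\beta}(\Sigma)$ parametrises subschemes $C$ of dimension at most one with $[C]=\beta$ and $\chi(\oo_C)=n$.

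\begin{theor}\label{thm4}
Suppose that $\Sigma$ is smooth and connected. If $H^2(Y,K^{-i})\ne0$ for some $0<i<r$, then $[N(v)_b]^\vir=0$. Otherwise
$$[N(v)_b]^\vir=\sum_{P,n,\beta}\epsilon(P)\,(-1)^{(r-1)(n+K\cdot\beta)+(rL-\Lambda)\cdot\beta}\;[P]\times[\Hilb_{n,\beta}(\Sigma)]^\vir ,$$
where $L$ is any point of $P$, and the sign $\epsilon(P)$, given by \eqref{epsP}, depends only on $P$.
\end{theor}

A smooth nonzero divisor in $|rK|$ gives such a cover. By abundance \cite{Kaw}, Theorem~\ref{thm4} therefore applies whenever $K$ is nef and not torsion, in all sufficiently divisible ranks. If $K$ is nef and big it applies in all large ranks, see Corollary~\ref{nefbig}.

Three limitations should be kept in mind. First, the virtual class lives on the space of Higgs sheaves, and we do not claim that the space of stable sheaves has one. Second, restriction to a Hitchin fibre can lose information. For $K$ ample and $r\ge2$ it gives zero in every class that contains a semistable sheaf. For $Y$ Calabi--Yau the useful class is $[N(v)]^\vir$ itself, which is that of Thomas. Third, apart from Theorem~\ref{thm2}, we do not compute the invariants of uniruled or general non-minimal $3$-folds.

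\subsection{Related work}
Higgs fields with values in $K$ occur in the Donaldson--Thomas instanton equations on a K\"ahler $3$-fold. Tanaka \cite{Tan1,Tan2} studied their moduli space, with the aim of defining invariants, and proved a Hitchin--Kobayashi correspondence. Higgs sheaves are also sheaves on the total space of $K$, which is a Calabi--Yau $4$-fold. Cao--Leung \cite{CL} showed that for $Y$ Fano the $4$-fold theory is that of Thomas; see also \cite{DSY}. Fixing the determinant and the trace follows Tanaka--Thomas \cite{TT} for surfaces. There noncompactness is handled by localising with respect to the scaling of $\phi$. Here scaling does not preserve the volume form of the $4$-fold, so the localisation formula of Oh--Thomas \cite{OT} does not apply, and we use Hitchin fibres instead.

Our class is modelled on that of \cite{OT}. It is built from their localised square root Euler class, and so from the cosection localisation of Kiem--Li \cite{KL}; see \cite{KP,KP2} for the relation between the two. The closest result to Theorem~\ref{thm4} is the Lefschetz principle of Park \cite{Park}. It compares the Hilbert scheme of a projective Calabi--Yau $4$-fold with that of a smooth divisor, up to an undetermined sign on each component. On $\CC^4$, the link between Quot schemes on $3$-folds and sheaves on divisors in a $4$-fold appears in \cite{FM}. The results of \cite{Miz} are used in Theorems~\ref{thm2} and~\ref{thm3}, but not in Theorems~\ref{thm1} and~\ref{thm4}.

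\subsection{Plan of the paper}
Section~\ref{s2} collects background. In Section~\ref{s3} we attach a virtual class to a three-term obstruction theory, and compare it with the class of \cite{Miz} and with Behrend--Fantechi classes. Theorem~\ref{thm1} is proved in Section~\ref{s4}, Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{s5}, and Theorem~\ref{thm4} in Section~\ref{s6}.

\subsection{Conventions and notations}
We work over $\CC$. Chow groups have rational coefficients unless stated otherwise, and those of quotient stacks are equivariant Chow groups. We identify the Chow groups of a $\mu_r$-gerbe and of its base by flat pullback. We write $\TT$ and $\LL$ for tangent and cotangent complexes, also after restriction to the classical truncation, and $\ext^i$ for $\dim\Ext^i$. A subscript $0$ on $\Ext$ or $\RHom$ denotes the trace-free part. Pullbacks of bundles are often omitted, and a complex on a moduli space is often denoted by its fibre.

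\section{Background material}\label{s2}

\subsection{Localised square root Euler classes}
Let $S$ be the quotient stack of a quasi-projective scheme by a linearised action of a linear algebraic group. For a section $c$ of a vector bundle $V$ on $S$, write $e(V,c)$ for the localised Euler class. Let $\sigma$ be a section of $V^\vee$ with $\sigma(c)=0$. Then $(c,\sigma)$ is an isotropic section of $V\oplus V^\vee$, which we orient so that $V$ is positive. We denote its localised square root Euler class \cite[\S3]{OT}, \cite[\S4]{KP} by
$$e(V;c,\sigma)\colon A_*(S)\to A_{*-\rk V}(Z(c,\sigma)).$$

\begin{prop}\label{sqrt}
The class $e(V;c,\sigma)$ is bivariant and has the following properties.
\begin{enumerate}
\item If $\sigma$ vanishes on a subbundle $U\subset V$, then $e(V;c,\sigma)=e(U,c)\circ e(V/U;c,\sigma)$.
\item If $c$ lies in the kernel $V'$ of a surjection $V\to U$ of bundles, then
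$$e(V;c,\sigma)=(-1)^{\rk U}e(U^\vee,\sigma)\circ e(V';c,\sigma).$$
\item If $(c,\sigma)$ lies in a maximal isotropic subbundle $\Gamma\subset V\oplus V^\vee$, then
$$e(V;c,\sigma)=(-1)^{\dim(\Gamma_x\cap V^\vee_x)}e(\Gamma,(c,\sigma)),$$
where the sign is a locally constant function of $x\in S$.
\item $e(V_1\oplus V_2;c_1\oplus c_2,\sigma_1\oplus\sigma_2)=e(V_1;c_1,\sigma_1)\circ e(V_2;c_2,\sigma_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Bivariance is \cite[Lemma 4.4]{KP}. By \cite[Lemma 4.5]{KP}, if an isotropic section $s$ of $E$ is orthogonal to an isotropic subbundle $J$, then
$$\sqrt e(E,s)=e(J,s)\circ\sqrt e(J^\perp/J,s).$$
Both results pass to quotient stacks through the usual approximations by schemes. The choices $J=U$, $U^\vee$, $\Gamma$ give (1), (2), (3). By bivariance and blowing up, it suffices to check (4) on the fundamental class of a variety on which each of the two sections is zero or vanishes along a Cartier divisor. The same formula, applied to the line subbundles spanned by the sections, then reduces (4) to the multiplicativity of the unlocalised class \cite{EG}.
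\end{proof}

\subsection{Siebert's formula and Quot schemes of points}\label{quotbg}
Let $[T_0\to T_1]$ be dual to a perfect obstruction theory on a quasi-projective scheme $X$, with Behrend--Fantechi cone $D\subset T_1$ \cite{BF}. Siebert \cite{Sie} shows that $c(T_0)\cap s(D)$ is Fulton's canonical class $c_F(X)$. Hence
\begin{equation}\label{siebert}
[X]^\vir=\{c(T_0-T_1)^{-1}\cap c_F(X)\}_{\vd}.
\end{equation}

Let $\fC_n$ be the derived stack of sheaves $Q$ of length $n$ on $Y$. For $F$ locally free of rank $r$, let $\fQ\to\fC_n$ be the open locus of surjections $u\colon F\to Q$ in the vector bundle $\Hom(F,Q)$. It has truncation $\Quot_Y(F,n)$ and tangent complex $\RHom(\ker u,Q)$. We have $\RHom(Q,F)=V[-3]$, where
\begin{equation}\label{V}
V\coloneqq\Ext^3(Q,F)=\Hom(F,Q\otimes K)^\vee
\end{equation}
is a vector bundle of rank $rn$. We use two results of \cite{Miz}: the formula \eqref{ricolfi}, which is Theorem~1.2 there, and the identity
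\begin{equation}\label{mizsiebert}
[\Quot_Y(F,n)]^\vir=\{c(\TT_\fQ-V)^{-1}\cap c_F(\Quot_Y(F,n))\}_0 ,
\end{equation}
which is Corollary~6.9 there.

\subsection{Higgs sheaves}\label{higgsbg}
Let $Z$ be the total space of $K$, with tautological section $y$. The spectral cover of $b=(b_2,\dots,b_r)\in B$ is
$$\Sigma_b\coloneqq\{y^r+b_2y^{r-2}+\dots+b_r=0\}\subset Z,\qquad\pi_*\oo_{\Sigma_b}=\bigoplus_{i=0}^{r-1}K^{-i}.$$
Higgs sheaves on $Y$ are the same as sheaves on $Z$ that are finite over $Y$. The characteristic polynomial of a flat family of torsion-free Higgs sheaves is defined where the family is locally free, and extends because the complement has fibrewise codimension at least two. By Cayley--Hamilton the family is a module over the corresponding family of spectral covers. If $\Sigma_b$ is integral, torsion-free Higgs sheaves over $b$ are thus the same as rank one torsion-free sheaves on $\Sigma_b$, and all of them are stable for every $H$. See \cite{BNR,Sim,TT}.

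Apply \cite[Theorem 1.21]{Sim} to the projective family of spectral covers over $B$. It shows that semistable Higgs sheaves are bounded and that their moduli space is projective over $B$. Hence good points form an open subset of $B$, over which $h$ is projective. The same holds for families of $3$-folds.

Let $\fM(v)$ be the derived stack of torsion-free sheaves $E$ with $\ch E=v$ and an isomorphism $\det E\simeq\Lambda$. The differential of the determinant is the trace \cite{STV}, so $\TT_{\fM(v)}=\RHom(E,E)_0[1]$. We always replace $\fM(v)$ by a quasi-compact open substack containing the sheaves under discussion.

\begin{lem}\label{linear}
We have $\fM(v)=[R/G]$, where $G$ is reductive and the derived scheme $R$ has an equivariant locally closed immersion into a representation of $G$.
\end{lem}

\begin{proof}
For $l\gg m\gg0$ let $R$ parametrise in addition bases of $H^0(E(m))$ and $H^0(E(l))$. Multiplication of sections maps $R$ equivariantly to a vector space of Kronecker modules. On truncations this map is a $\mathbb G_m$-torsor, accounting for the isomorphism $\det E\simeq\Lambda$, followed by a locally closed immersion \cite[\S4]{ACK}. So $R$ is quasi-affine, and a large finite-dimensional subrepresentation of $H^0(R,\oo_R)$ gives the immersion.
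\end{proof}

\section{Virtual classes for three-term obstruction theories}\label{s3}

\subsection{The construction}

\begin{definition}
A \emph{three-term stack} is a derived stack $\fM=[R/G]$ whose tangent complex is perfect of amplitude $[-1,2]$. Here $R$ is a derived scheme with quasi-projective truncation, on which the linear algebraic group $G$ acts with a linearisation. If $M$ is the truncation of $\fM$, we put
$$\N(\fM)\coloneqq\Spec_M\Sym h^2(\TT_\fM).$$
\end{definition}

Thus $\N(\fM)$ is the truncation of the shifted cotangent bundle $T^*[-2]\fM$. Choose a resolution
$$\TT_\fM\simeq[T_{-1}\to T_0\to T_1\xrightarrow{\ \partial\ }T_2]$$
by vector bundles of ranks $t_i$ on $M$. The intrinsic normal cone of $M$ \cite{BF,AP} determines a cone $D\subset\ker\partial\subset T_1$ of pure dimension $t_0-t_{-1}$. On $D\times_MT_2^\vee$ there are tautological sections $c$ of $T_1$ and $\xi$ of $T_2^\vee$. They satisfy $(\partial^\vee\xi)(c)=0$, and the zero locus of $(c,\partial^\vee\xi)$ is $\N(\fM)$. We define
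\begin{equation}\label{defvir}
[\N(\fM)]^\vir\coloneqq(-1)^{t_2}\,e(T_1;c,\partial^\vee\xi)\,[D\times_MT_2^\vee]\ \in A_{\rk\TT_\fM}(\N(\fM)).
\end{equation}

\begin{lem}\label{indep}
The class \eqref{defvir} is independent of the resolution. More generally, for a smooth representable morphism $f\colon M'\to M$ of quotient stacks as above, the same formula applied to any resolution of $f^*\TT_\fM$ gives $f^*[\N(\fM)]^\vir$.
\end{lem}

\begin{proof}
Any two resolutions receive termwise surjective quasi-isomorphisms from a third. So consider such a map $T'_\bullet\to T_\bullet$. Pullback to an affine bundle is an isomorphism on Chow groups, so we may split finitely many exact sequences of vector bundles. Then $T'_\bullet$ is the direct sum of $T_\bullet$ and of complexes $[U\xrightarrow{1}U]$, which we add one at a time.

In degrees $-1,0$ nothing changes. In degrees $0,1$ the bundle $T_1$ and the cone $D$ both acquire a factor $U$, which is removed by Proposition~\ref{sqrt}(1). In degrees $1,2$ the cone is unchanged and $T_2^\vee$ acquires a factor $U^\vee$. This is removed by Proposition~\ref{sqrt}(2), at the cost of a sign $(-1)^{\rk U}$ that cancels the change in $(-1)^{t_2}$.
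\end{proof}

\begin{prop}\label{props}
Let $\fM$ and $\fP$ be three-term stacks.
\begin{enumerate}
\item If $\fM$ is quasi-smooth and Deligne--Mumford, then $\N(\fM)=M$ and \eqref{defvir} is the Behrend--Fantechi class.
\item If $f\colon\fP\to\fM$ is smooth and representable, then $\N(\fP)$ is the pullback of $\N(\fM)$, and $[\N(\fP)]^\vir=f^*[\N(\fM)]^\vir$.
\item $[\N(\fM\times\fP)]^\vir=[\N(\fM)]^\vir\times[\N(\fP)]^\vir$.
\item Let $f\colon\fP\to\fM$ have relative tangent complex $V[-2]$ for a vector bundle $V$, so that $f$ is \'etale on truncations. Let $\zeta$ be the section of $V^\vee$ on $\N(\fP)$ defined by $V\to h^2(\TT_\fP)$. Then $Z(\zeta)$ is the pullback of $\N(\fM)$, and
$$f^*[\N(\fM)]^\vir=(-1)^{\rk V}e(V^\vee,\zeta)[\N(\fP)]^\vir .$$
\item Let $\fM\to S$ be a morphism to a smooth variety. There is a class in $A_*(\N(\fM))$ whose Gysin restriction to each fibre is $[\N(\fM_s)]^\vir$.
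\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $T_{-1}=T_2=0$ and use Proposition~\ref{sqrt}(1) with $U=T_1$.

(2) Choose a resolution of $f^*\TT_\fM$ for which $f^*\TT_\fM\to T_f[1]$ is a map of complexes. Then $\TT_\fP\simeq[T_{-1}\to T_0\oplus T_f\to T_1\to T_2]$, with the same cone in $T_1$. Apply Lemma~\ref{indep}.

(3) The intrinsic normal cone of a product is the product of the cones. Apply Proposition~\ref{sqrt}(4).

(4) Choose a resolution of $f^*\TT_\fM$ for which $f^*\TT_\fM\to V[-1]$ is given by a map $g\colon T_1\to V$. Then $\TT_\fP\simeq[T_{-1}\to T_0\to T_1\to T_2\oplus V]$, with the same cone $D$. Hence
$$[\N(\fP)]^\vir=(-1)^{t_2+\rk V}e(T_1;c,\partial^\vee\xi+g^\vee\zeta)[D\times T_2^\vee\times V^\vee],$$
where $\zeta$ is the tautological section on the last factor. By bivariance we may apply $e(V^\vee,\zeta)$ first. This removes the last factor and sets $\zeta=0$.

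(5) Use \eqref{defvir} with a resolution of $\TT_{\fM/S}$ and the relative intrinsic normal cone. Vistoli's rational equivalence gives $s^![D]=[D_s]$ in $A_*(D|_s)$, where $D_s$ is the cone of the fibre \cite[\S7]{BF}. The claim follows by bivariance.
\end{proof}

\subsection{Comparison with the class on the Quot scheme}
In the notation of Section~\ref{quotbg}, Serre duality shows that $\N(\fC_n)$ parametrises pairs $(Q,\psi)$ with $\psi\colon Q\to Q\otimes K$. So $\N(\fQ)$ parametrises pairs $(u,\psi)$. Since $u$ is surjective, the section $\psi u$ of $V^\vee$ embeds $\N(\fQ)$ as a closed subcone of $V^\vee$.

\begin{prop}\label{quot}
We have $[\Quot_Y(F,n)]^\vir=(-1)^{rn}e(V^\vee,\psi u)[\N(\fQ)]^\vir$.
\end{prop}

\begin{proof}
Choose a resolution with $T_{-1}=0$. As in \cite{Miz}, we use Jouanolou's trick: it suffices to prove the identity after pullback to an affine bundle over $\Quot_Y(F,n)$ with affine total space. There the surjection $V\to h^2(\TT_\fQ)$ lifts to $g\colon V\to T_2$, and $\psi u=g^\vee\xi$. Let $U$ be the kernel of the surjection $(\partial,g)\colon T_1\oplus V\to T_2$.

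Apply Proposition~\ref{sqrt}(2) to $e(T_1\oplus V;(c,0),(\partial,g)^\vee\xi)$, once with the quotient $V$ and once with the quotient $T_2$. This gives
$$(-1)^{rn}e(V^\vee,g^\vee\xi)\circ e(T_1;c,\partial^\vee\xi)=(-1)^{t_2}e(T_2^\vee,\xi)\circ e(U,c).$$
So the right-hand side of the proposition pulls back to $0^!_U[D]$. This is the pullback of
$$\{c(T_1+V-T_2)\cap s(D)\}_0 .$$
Since $c(T_0)\cap s(D)$ is Fulton's class, we obtain \eqref{mizsiebert}.
\end{proof}

\subsection{Comparison with perfect obstruction theories}
Put $\fN\coloneqq T^*[-2]\fM$ and let $\theta\in H^{-2}(\fN,\LL_\fN)$ be its tautological $1$-form. Let $\eta$ be a variable of degree $-1$. For a closed point $x$, a class $a\in H^1(\TT_\fN|_x)$ is the same as a morphism $a\colon\Spec\CC[\eta]\to\fN$ extending $x$. We define a quadratic form $\fq$ on $H^1(\TT_\fN|_x)$ by
$$a^*\theta=\fq(a)\,\eta\,d\eta .$$

\begin{prop}\label{compare}
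Let $\fM$ be a three-term stack with a presentation as in Lemma~\ref{linear}. Let $\fS\to\fN$ be a morphism of derived stacks which identifies the truncation of $\fS$ with an open Deligne--Mumford substack $X\subset\N(\fM)$. Assume that
\begin{enumerate}
\item $\TT_\fS$ has amplitude $[0,2]$, $h^2(\TT_\fS)$ is locally free, and $\rk\tau^{\le1}\TT_\fS=\rk\TT_\fM$;
\item at each closed point, $H^1(\TT_\fS|_x)\to H^1(\TT_\fN|_x)$ is injective and $\fq$ vanishes on its image.
\end{enumerate}
Let $[X]^\vir_\fS$ be the class of the perfect obstruction theory dual to $\tau^{\le1}\TT_\fS$. Then
$$[\N(\fM)]^\vir|_X=(-1)^\nu[X]^\vir_\fS,$$
where $\nu\colon X\to\mathbb Z/2$ is the locally constant function
\begin{equation}\label{nu}
\nu(x)=\dim H^2(\TT_\fM|_x)+\dim\coker\bigl(H^1(\TT_\fS|_x)\to H^1(\TT_\fM|_x)\bigr).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to an explicit model.}
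Embed $R$ as a closed subscheme of an invariant open subset $A$ of a representation $E_0$. Consider the map of equivariant dg algebras $\Sym E_0^\vee\to\tau^{\le0}R\Gamma(R,\oo_R)$. As $G$ is reductive, we can adjoin finite-dimensional representations $E_1^\vee$ in degree $-1$ and $E_2^\vee$ in degree $-2$ so that, over $A$, the map becomes bijective on $H^0$ and $H^{-1}$ and surjective on $H^{-2}$. The differential is given by equivariant maps
$$s\colon A\to E_1,\qquad\tau\colon A\to\Hom(E_1,E_2),\qquad\tau s=0 .$$
We obtain a three-term stack $\fM'$ with truncation $M$, and a morphism $\fM\to\fM'$. Its cotangent complex lies in degrees $\le-3$ and has amplitude $\ge-3$. So it is $U[3]$ for a vector bundle $U$.

Put $\fN'\coloneqq T^*[-2]\fM'$ and $\fP\coloneqq\fM\times_{\fM'}\fN'$. The natural map $\rho\colon\fP\to\fN$ is a $U$-torsor. The map $\fP\to\fN'$ is an isomorphism on truncations. Both maps induce isomorphisms on $H^1$ of the tangent complexes at closed points, and the two tautological forms have the same pullback to $\fP$. So $\fS\times_\fN\fP\to\fN'$ satisfies (1) and (2), and its Behrend--Fantechi class is $\rho^*[X]^\vir_\fS$.

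Let $\mathfrak g$ be the Lie algebra of $G$. A resolution of $\TT_\fM$ is obtained from
$$\TT_{\fM'}=[\mathfrak g\to E_0\to E_1\to E_2]$$
by replacing $E_2$ with the kernel of a surjection $E_2\to U^\vee$. Thus \eqref{defvir} gives
$$[\N(\fM')]^\vir=(-1)^{\rk U}\rho^*[\N(\fM)]^\vir.$$
The function \eqref{nu} also changes by $\rk U$. Since $\rho^*$ is injective, we may assume $\fM=\fM'$.

\emph{Step 2: the class in the model.}
Put $\A\coloneqq[(A\times E_2^\vee)/G]$ and $E\coloneqq E_1\oplus E_1^\vee$. Then $\N(\fM)\subset\A$ is the zero locus of the isotropic section $(s,\tau^\vee\xi)$ of $E$. On the deformation to the normal cone of $Z(s)\subset\A$, with parameter $t$, the section $(s/t,\tau^\vee\xi)$ is isotropic with zero locus $\N(\fM)\times\mathbb A^1$. Comparing $t=0$ with $t=1$ gives
$$[\N(\fM)]^\vir=(-1)^{\dim E_2}e(E_1;s,\tau^\vee\xi)[\A].$$
Shrink $\A$ to an open Deligne--Mumford substack meeting $\N(\fM)$ in $X$. Deforming now to the normal cone $C_{X/\A}\subset E|_X$ gives
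\begin{equation}\label{truecone}
[\N(\fM)]^\vir|_X=(-1)^{\dim E_2}e(E_1;c,\sigma)[C_{X/\A}],
\end{equation}
where $(c,\sigma)$ is the tautological section of $E$.

The tangent complex of $\fN$ is
$$\mathfrak g\to E_0\oplus E_2^\vee\to E\to E_2\oplus E_0^\vee\to\mathfrak g^\vee .$$
Let $a$ be represented by a cocycle $(a_1,a_2)\in E_1\oplus E_1^\vee$. The only terms of $\theta$ that survive in $a^*\theta$ are those pairing coordinates of degree $-1$. Hence $\fq(a)=\pm a_2(a_1)$.

\emph{Step 3: a maximal isotropic subbundle.}
Consider the composition
$$\tau^{\le1}\TT_\fS\to\TT_\fN\to[T_\A\to E].$$
At each closed point it is bijective on $H^0$ and injective on $H^1$. Its cone is therefore a vector bundle in degree one, and this bundle is a quotient of $E$. Let $\Gamma\subset E|_X$ be the kernel, so that $\tau^{\le1}\TT_\fS\simeq[T_\A\to\Gamma]$. The composition comes from morphisms of derived enhancements of $X$, so it is compatible with the obstruction theories. Hence $C_{X/\A}\subset\Gamma$ and $[X]^\vir_\fS=0^!_\Gamma[C_{X/\A}]$.

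By (1), $\rk\Gamma=\dim\A-\rk\TT_\fM=\dim E_1$. The fibre $\Gamma_x$ consists of the cocycles representing classes from $H^1(\TT_\fS|_x)$, so it is isotropic by (2). Thus $\Gamma$ is maximal isotropic over $X_{\mathrm{red}}$, which is enough for a computation with cycles. By Proposition~\ref{sqrt}(3), the class \eqref{truecone} equals
$$(-1)^{\dim E_2+\dim(\Gamma_x\cap E_1^\vee)}[X]^\vir_\fS .$$

\emph{Step 4: the sign.}
The dimension of $\Gamma_x\cap E_1^\vee$ is the codimension of the image of $\Gamma_x$ in $E_1$. This image is the preimage in $\ker\tau_x$ of the image of $H^1(\TT_\fS|_x)\to H^1(\TT_\fM|_x)$. Its codimension is therefore $\rk\tau_x$ plus the second term of \eqref{nu}. Finally, $\dim E_2-\rk\tau_x$ is the first term of \eqref{nu}.
\end{proof}

\section{Virtual invariants in every rank}\label{s4}

By Lemma~\ref{linear}, $\fM(v)$ is a three-term stack, and $\rk\TT_{\fM(v)}=\vd(v)$. By relative Serre duality, $\N(\fM(v))$ is the stack of trace-free Higgs sheaves with an isomorphism $\det E\simeq\Lambda$. Its stable locus is open and is a $\mu_r$-gerbe over $N(v)$.

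\begin{definition}
The class $[N(v)]^\vir$ is the restriction of $[\N(\fM(v))]^\vir$ to the stable locus.
\end{definition}

By Proposition~\ref{props}(2) it does not depend on the quasi-compact open substack chosen in Section~\ref{higgsbg}. The gerbe carries a universal sheaf $\mathcal E$. A \emph{descendent} is a polynomial in the classes $\int_Y\ch_k(\mathcal E)\,\gamma\in H^*(N(v),\mathbb Q)$, where $\gamma\in H^*(Y,\mathbb Q)$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (1) is Proposition~\ref{props}(1).

For (2), projectivity was noted in Section~\ref{higgsbg}. Consider a smooth projective family of $3$-folds over a smooth connected variety $S$, with line bundles $H$ and $\Lambda$ on the total space and with locally constant classes $v$ and $\gamma$. By invariance of plurigenera \cite{Siu}, the Hitchin bases form a vector bundle $\mathcal B\to S$. The good points form an open subset $\mathcal B'\subset\mathcal B$, which is smooth and connected. The relative moduli space is projective over $\mathcal B'$.

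By Proposition~\ref{props}(5) the relative moduli space carries a class whose Gysin restriction over $(s,b)\in\mathcal B'$ is the class $[N(v)_b]^\vir$ for the $3$-fold $Y_s$. The descendents extend over the family, locally on $S$ in the analytic topology. Their integrals are therefore locally constant on $\mathcal B'$, hence constant.

For (3), assume $r\ge2$, the case $r=1$ being trivial. By Bertini's theorem the divisor of a general $g\in H^0(K^r)$ has a reduced component. So the cover $y^r=g$ is integral, and integral covers form a nonempty open subset of $B$. Over this subset every Higgs sheaf is stable for every $H$. Thus its points are good, and the moduli space and the virtual class over it do not involve $H$.
\end{proof}

\begin{rem}
If $K\cdot H^2<0$, the maximal destabilising subsheaf of $E$ is $\phi$-invariant. So for a semistable Higgs sheaf $E$ is slope semistable, and then $\phi=0$. If $K\simeq\oo_Y$, the field of a stable Higgs sheaf is a trace-free scalar, so again $\phi=0$. In both cases $N(v)$ is the moduli space of stable sheaves, with the class of Thomas.
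\end{rem}

\section{Computation of the invariants in the canonically polarised case}\label{s5}

\subsection{Adding points}
In this subsection $Y$ is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\fM^\lf\subset\fM(v)$ be the locally free locus. Let $\mathfrak T$ be the derived stack of pairs $(F,Q)$, with $F$ locally free of class $v$ and $Q$ of length $n$, together with an isomorphism $\det F\otimes(\det Q)^{-1}\simeq\Lambda$.

Over the truncation of $\fC_n$ the line bundle $\det Q$ is canonically trivial, because $Q$ is supported in fibrewise codimension three. It need not be trivial over $\fC_n$ itself. However, the $r$-th power map of the derived Picard stack is \'etale, so the trivial root over the truncation extends uniquely to an $r$-th root $\delta$ of $\det Q$. The map $(F,Q)\mapsto(F\otimes\delta^{-1},Q)$ gives $\mathfrak T\simeq\fM^\lf\times\fC_n$.

Let $p\colon\fP\to\mathfrak T$ be the smooth morphism parametrising surjections $u\colon F\to Q$. By Proposition~\ref{props}(2) and (3), $\N(\fP)$ parametrises triples $(u,\phi,\psi)$, where $\phi$ is a trace-free Higgs field on $F$ and $\psi$ is a Higgs field on $Q$, and
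$$[\N(\fP)]^\vir=p^*\bigl([\N(\fM^\lf)]^\vir\times[\N(\fC_n)]^\vir\bigr).$$

Taking $S=\ker u$ defines $f\colon\fP\to\fM(v-n[\pt])$. The fibre over $S$ parametrises sheaves $Q$ with a morphism $Q[-1]\to S$, whose cone is $F$. Hence
$$\TT_f=\RHom(Q,F)[1]=V[-2],$$
with $V$ as in \eqref{V}. The map $V\to\Ext^3(F,F)\oplus\Ext^3(Q,Q)$ is $w\mapsto(wu,uw)$. So the section in Proposition~\ref{props}(4) is
$$\zeta=u\phi+\psi u\in\Hom(F,Q\otimes K).$$
It vanishes exactly when $S$ is $\phi$-invariant and $-\psi$ is the induced field on $Q$.

Restrict to slope stable $(F,\phi)$. Then $Z(\zeta)$ is closed in the relative Quot scheme of the universal bundle, so it is projective over the gerbe over $N^\lf$. By Proposition~\ref{props}(4) it is also \'etale over $\N(\fM(v-n[\pt]))$. Since $F=S^{\vee\vee}$, this \'etale map is injective on closed points and bijective on automorphism groups. It is therefore an open immersion, and its image is the gerbe over $N^\lf_n$. This proves the first two assertions.

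Proposition~\ref{props}(4) now gives $\varpi_{n*}[N_n^\lf]^\vir=\Theta([N^\lf]^\vir)$, where
$$\Theta(\alpha)\coloneqq(-1)^{rn}\varpi_{n*}\,e(V^\vee,\zeta)\,p^*\bigl(\alpha\times[\N(\fC_n)]^\vir\bigr).$$
This is a bivariant class of degree zero, so it is multiplication by a locally constant function. Its value at $(F,\phi)$ is the degree of
$$(-1)^{rn}e(V^\vee,t\,u\phi+\psi u)[\N(\fQ)]^\vir$$
at $t=1$. The zero locus of $t\,u\phi+\psi u$ in $\N(\fQ)\times\mathbb A^1$ is a closed subscheme of $\Quot_Y(F,n)\times\mathbb A^1$. It is proper over $\mathbb A^1$, so the degree is independent of $t$. At $t=0$ it is $\mathsf Q^n_{Y,F}$ by Proposition~\ref{quot}. The theorem follows from \eqref{ricolfi}.
\end{proof}

\subsection{Higgs sheaves of minimal discriminant}
For the rest of this section $K$ is ample and $r\ge2$. Put $\Delta\coloneqq c_1^2-2\ch_0\ch_2$. Riemann--Roch and Kodaira vanishing give
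$$\vd(v)=-(r^2-1)\chi(\oo_Y)-\tfrac12\Delta(v)\cdot K,\qquad h^0(K^i)=\tfrac{i(i-1)(2i-1)}{12}K^3-(2i-1)\chi(\oo_Y)$$
for $i\ge2$. Summing over $2\le i\le r$, we find
\begin{equation}\label{dv}
d(v)=-\tfrac12\Bigl(\Delta(v)\cdot K+\tfrac{r^2(r^2-1)}{12}K^3\Bigr).
\end{equation}
Yau's inequality gives $\chi(\oo_Y)=-K\cdot c_2(Y)/24<0$, so $h^0(K^r)\ge2$. By Theorem~\ref{thm1}(3) the invariants are defined for all $v$, and we may take $H=K$.

The next lemma uses the standard Harder--Narasimhan argument for Higgs sheaves. What we need from it is the case of equality.

\begin{lem}\label{bogomolov}
Let $(E,\phi)$ be a slope semistable Higgs sheaf of class $v$. Then $d(v)\le0$. If $d(v)=0$, then $E^{\vee\vee}/E$ has finite length and $(E^{\vee\vee},\phi)\simeq(F_L,\phi_b)$ for some $L$, where $\phi_b$ is the companion matrix of $b=h(\phi)$. All the Higgs bundles $(F_L,\phi_b)$ are slope stable.
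\end{lem}

\begin{proof}
Normalise slopes so that $K$ has slope $1$. Let $0=E_0\subset\dots\subset E_m=E$ be the Harder--Narasimhan filtration of the sheaf $E$. Denote its factors by $G_i$, their ranks by $r_i$ and their slopes by $\mu_1>\dots>\mu_m$. Put $\gamma_i=c_1(G_i)/r_i$. For $0<i<m$ the subsheaf $E_i$ is not $\phi$-invariant, so $E_i\to(E/E_i)\otimes K$ is nonzero and $\mu_i-\mu_{i+1}\le1$. We have
$$\Delta(E)=\sum_i\frac r{r_i}\Delta(G_i)-\sum_{i<j}r_ir_j(\gamma_i-\gamma_j)^2 .$$
Bogomolov's inequality \cite[Theorem 7.3.1]{HL} gives $\Delta(G_i)\cdot K\ge0$. The Hodge index theorem gives
$$(\gamma_i-\gamma_j)^2\cdot K\le(\mu_i-\mu_j)^2K^3\le(j-i)^2K^3 .$$
Divide $\{1,\dots,r\}$ into consecutive blocks of sizes $r_i$. Elements of the $i$-th and $j$-th blocks differ by at least $j-i$, so
$$\sum_{i<j}r_ir_j(j-i)^2\le\sum_{1\le k<l\le r}(l-k)^2=\tfrac{r^2(r^2-1)}{12},$$
with equality only if all $r_i=1$. By \eqref{dv}, this proves $d(v)\le0$.

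Suppose $d(v)=0$. Then $r_i=1$, $\mu_i-\mu_{i+1}=1$ and $\Delta(G_i)\cdot K=0$ for all $i$. So $G_i$ has finite colength in a line bundle $L_i$. Comparing slopes shows that $\phi(E_i)\subset E_{i+1}\otimes K$. The induced maps $L_i\to L_{i+1}\otimes K$ are nonzero maps of line bundles of equal slope, hence isomorphisms. It follows that $1,\phi,\dots,\phi^{r-1}$ define an isomorphism $F_{L_1}\to E$ outside a finite set. This gives the description of $E^{\vee\vee}$.

Finally, a torsion-free Higgs quotient of $(F_L,\phi_b)$ of rank $k<r$ is generically generated by the first $k$ summands of $F_L$. Its slope is therefore at least $\mu(L)-(k-1)/2$, which exceeds $\mu(F_L)=\mu(L)-(r-1)/2$.
\end{proof}

\subsection{Computation of the invariants}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If $d(v)<0$ the invariants vanish for dimension reasons. If $d(v)\ge0$, Lemma~\ref{bogomolov} shows that $N(v)$ is empty unless $\Lambda\simeq\det F_L$ and $v=v_0-n[\pt]$ with $v_0=\ch F_L$. The possible $L$ form a torsor under $\Pic(Y)[r]$ and all give the same $v_0$. The lemma also shows that, for the class $v_0$, we have $N^\lf=N(v_0)$ and $N^\lf_n=N(v_0-n[\pt])$. The maps $\varpi_n$ commute with the Hitchin maps. By Theorem~\ref{thm2} it remains to compute $\DT_Y(v_0)$.

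Each $L$ gives a section $b\mapsto(F_L,\phi_b)$ of $h$. These sections are disjoint and cover $N(v_0)$. As a sheaf on $Z$, the Higgs bundle $(F_L,\phi_b)$ is $L\otimes\oo_\Sigma$ with $\Sigma=\Sigma_b$. The local-to-global spectral sequence and Kodaira vanishing give
$$\ext^1_Z(\oo_\Sigma,\oo_\Sigma)\le h^1(\oo_\Sigma)+h^0(\Sigma,K^r)=h^1(\oo_Y)+h^0(K)+\dim B .$$
Tensoring by line bundles and adding scalars to $\phi$ show that this $\Ext^1$ surjects onto $H^1(\oo_Y)\oplus H^0(K)$ under the differential of $(\det,\tr)$. So the tangent spaces of $N(v_0)$ have dimension at most $\dim B$. Hence $N(v_0)$ is, as a scheme, a disjoint union of $|\Pic(Y)[r]|$ copies of $B$.

Apply Proposition~\ref{compare} with $\fS$ the classical gerbe over $N(v_0)$. It is smooth of dimension $\dim B=\vd(v_0)$, so the hypotheses hold. We get $[N(v_0)]^\vir=\epsilon[N(v_0)]$, and therefore $\DT_Y(v_0)=\epsilon\,|\Pic(Y)[r]|$.
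\end{proof}

\section{Computation of the invariants via spectral covers}\label{s6}

Let $B^\circ\subset B$ be the open set where the spectral cover is smooth and connected. Fix $b\in B^\circ$, and write $\pi\colon\Sigma\to Y$ for the cover and $f(y)=0$ for its equation. We shall apply Proposition~\ref{compare} over $B^\circ$. We begin with the complex that controls the sign.

\subsection{A self-dual complex}
For perfect complexes $I,J$ on $\Sigma$ put
$$W(I,J)\coloneqq\Cone\bigl(\RHom_\Sigma(I,J)\xrightarrow{\pi_*}\RHom_Y(\pi_*I,\pi_*J)\bigr),$$
and let $w(I,J)$ be its Euler characteristic.

\begin{lem}\label{duality}
There is a perfect pairing $W(I,J)\otimes W(J,I)\to\CC[-3]$, defined also for families of $I$ and $J$. It changes sign when the two factors are exchanged. In particular $w(I,I)=0$.
\end{lem}

\begin{proof}
The relative dualising sheaf of $\pi$ is $K^{r-1}$. Hence
$$\RHom_Y(\pi_*I,\pi_*J)=R\Gamma(\Sigma\times_Y\Sigma,\ (I^\vee\boxtimes J)\otimes K^{r-1}).$$
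Put $g\coloneqq(f(y_1)-f(y_2))/(y_1-y_2)$. For locally free $I$ and $J$, the $\oo_\Sigma$-linear maps are the local sections killed by $y_1-y_2$, and these are the multiples of $g$. Taking resolutions, we get in general
\begin{equation}\label{W}
W(I,J)=R\Gamma(\Sigma',\ (I^\vee\boxtimes J)\otimes K^{r-1}),\qquad\Sigma'\coloneqq\{g=0\}\subset\Sigma\times_Y\Sigma .
\end{equation}

The $3$-fold $\Sigma'$ is the complete intersection in $Z\times_YZ$ cut out by $g$ and $f(y_1)+f(y_2)$. The canonical bundle of $Z\times_YZ$ is $K^{-1}$, so $\omega_{\Sigma'}\simeq K^{2r-2}$. The involution $\iota$ exchanging $y_1$ and $y_2$ fixes both equations and changes the sign of $dy_1\wedge dy_2$. So the trace map $\int\colon H^3(\Sigma',K^{2r-2})\to\CC$ changes sign under $\iota$. The required pairing is $(\alpha,\alpha')\mapsto\int\tr(\alpha\cup\iota^*\alpha')$, which is perfect by Serre duality.
\end{proof}

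Define
$$\kappa(I)\coloneqq\sum_{i\ge2}\dim H^i(W(I,I))\ \in\mathbb Z/2 .$$

\begin{lem}\label{kappa}
The function $\kappa$ is constant in connected families. For $L\in\Pic\Sigma$ and $C\in\Hilb_{n,\beta}(\Sigma)$,
$$\kappa(L\otimes I_C)=\kappa(L)+(r-1)(n+K\cdot\beta)+(rL-\det\pi_*L)\cdot\beta .$$
\end{lem}

\begin{proof}
The first claim follows from Lemmas~\ref{duality} and~\ref{parity}. Duality also gives
$$\kappa(I\oplus J)=\kappa(I)+\kappa(J)+w(I,J).$$
Any extension deforms to the direct sum, so the same formula holds for every extension of $J$ by $I$. Since $w$ is bilinear and symmetric modulo $2$, it follows that $\kappa$ factors through $K_0(\Sigma)$.

Let $F_1\subset K_0(\Sigma)$ be generated by the sheaves of dimension at most one. By Riemann--Roch, $w$ vanishes on $F_1\times F_1$, so $\kappa$ is additive on $F_1$. If $x\in\Sigma$ is unramified, then $(x,x)\notin\Sigma'$ and $W(\oo_x,\oo_x)=0$ by \eqref{W}. By the first claim, $\kappa(\oo_x)=0$ for all $x$. Hence $\kappa|_{F_1}$ depends only on the underlying integral $1$-cycle up to rational equivalence \cite[Example 15.1.5]{Ful}.

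Let $C_0$ be a smooth curve as in Lemma~\ref{curves}. On local Ext sheaves of $\oo_{C_0}$, the map $\pi_*$ is the natural map
$$\textstyle\bigwedge^iN_{C_0/\Sigma}\to\bigwedge^iN_{C_0/Y}.$$
It is an isomorphism for $i=0$. For $i=1,2$ it is injective, with cokernel of length
$$\deg N_{C_0/Y}-\deg N_{C_0/\Sigma}=(r-1)K\cdot C_0 .$$
So $\kappa(\oo_{C_0})=(r-1)K\cdot C_0$. By Lemma~\ref{curves} we conclude that $\kappa(L|_C)=(r-1)K\cdot\beta$.

The sheaf $L\otimes I_C$ is an extension of $L$ by $L|_C[-1]$, and $\kappa$ is invariant under shifts. It remains to compute
$$w(L,L|_C)=\chi_\Sigma(\pi^*\pi_*L,L|_C)-n=(r-1)n+(rL-\det\pi_*L)\cdot\beta .\qedhere$$
\end{proof}

\subsection{Comparing the two obstruction theories}
Let $\fS$ be the derived stack of pairs $(b,I)$, where $b\in B^\circ$ and $I$ is a rank one torsion-free sheaf on $\Sigma_b$ with $\ch\pi_*I=v$, together with an isomorphism $\det\pi_*I\simeq\Lambda$. Multiplication by $y$ is a Higgs field on $E=\pi_*I$. Its trace is $\Tr(y)=0$, where $\Tr\colon\pi_*\oo_\Sigma\to\oo_Y$ is the trace of the cover. We obtain a morphism
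$$\fS\to\fN=T^*[-2]\fM(v).$$
By Section~\ref{higgsbg} it identifies the truncation of $\fS$ with the gerbe over $h^{-1}(B^\circ)$.

Since $\tr_Y\circ\,\pi_*=\Tr\circ\tr_\Sigma$, the relative tangent complex is
\begin{equation}\label{TS}
\TT_{\fS/B^\circ}=\RHom_\Sigma(I,I)_0[1]\oplus R\Gamma(Y,\ker\Tr)[1],\qquad\ker\Tr\simeq\bigoplus_{i=1}^{r-1}K^{-i}.
\end{equation}

\begin{lem}\label{hyp}
The morphism $\fS\to\fN$ satisfies the hypotheses of Proposition~\ref{compare}.
\end{lem}

\begin{proof}
\emph{Rank.} As $I$ has rank one, $\Ext^i_\Sigma(I,I)_0=0$ for $i=0,3$. As $\Sigma$ is connected, $H^0(\ker\Tr)=0$. So $\TT_\fS$ has amplitude $[0,2]$, and $h^2(\TT_\fS)$ is the trivial bundle with fibre $H^3(\ker\Tr)\simeq B^\vee$. Therefore
$$\rk\tau^{\le1}\TT_\fS=\rk\TT_{\fS/B^\circ}=\chi(\oo_Y)-\chi_\Sigma(I,I).$$
This equals $\vd(v)$ because $w(I,I)=0$.

\emph{Injectivity.} Define $\widetilde\fS$ like $\fS$, but without fixing the determinant, and allowing a term $b_1y^{r-1}$ in the equation of the cover. Its base is open in $H^0(K)\oplus B\simeq H^0(\Sigma,N_{\Sigma/Z})$. The stack $\fS$ is a fibre of $(\det\pi_*,b_1)$ on $\widetilde\fS$. Tensoring by line bundles from $Y$ and translating $y$ show that this map is surjective on tangent spaces. Hence $H^1(\TT_\fS|_x)\to H^1(\TT_{\widetilde\fS}|_x)$ is injective.

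Let $j\colon\Sigma\to Z$ be the inclusion. The relative tangent sequence of $\widetilde\fS$ and the triangle $I\otimes N^\vee_{\Sigma/Z}[1]\to Lj^*j_*I\to I$ give exact sequences
\begin{gather*}
0\to\Ext^1_\Sigma(I,I)\to H^0(\TT_{\widetilde\fS}|_x)\to H^0(N_{\Sigma/Z})\to\Ext^2_\Sigma(I,I)\xrightarrow{\ \alpha\ }H^1(\TT_{\widetilde\fS}|_x)\to0,\\
0\to\Ext^1_\Sigma(I,I)\to\Ext^1_Z(j_*I,j_*I)\to H^0(N_{\Sigma/Z})\to\Ext^2_\Sigma(I,I)\xrightarrow{\ j_*\ }\Ext^2_Z(j_*I,j_*I).
\end{gather*}
The morphism from $\widetilde\fS$ to the derived stack of sheaves on $Z$ is an open immersion on truncations. So $H^0(\TT_{\widetilde\fS}|_x)\simeq\Ext^1_Z(j_*I,j_*I)$, and hence $\dim\ker\alpha=\dim\ker j_*$. As $j_*$ factors through $\alpha$, the space $H^1(\TT_{\widetilde\fS}|_x)$ injects into $\Ext^2_Z(j_*I,j_*I)$, and so does $H^1(\TT_\fS|_x)$. The latter map factors through $H^1(\TT_\fN|_x)$, since a family of Higgs sheaves defines a family of sheaves on $Z$.

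\emph{Isotropy.} The space $H^1(\TT_\fS|_x)$ is a quotient of $H^1(\TT_{\fS_b}|_x)$, so we may fix $b$. The pullback of $\theta$ to $\fS_b$ is the functional
$$a\mapsto\int_Y\tr_Y(\pi_*(ya))=\int_Y\Tr(y\tr_\Sigma a)$$
on its tangent complex. The map $\tr_\Sigma$ is the differential of $I\mapsto\det I$. So this $1$-form is pulled back from a translation invariant $1$-form $\theta_0$ on the derived Picard stack of $\Sigma$. It follows that $\fq(a)=\fq_0(\tr_\Sigma a)$, where $\fq_0$ is the quadratic form on $H^2(\oo_\Sigma)$ defined by $\theta_0$. Under the group law $\theta_0$ pulls back to the sum of its pullbacks from the two factors. Thus $\fq_0$ is additive as well as quadratic, and so it is zero.
\end{proof}

\subsection{Reduction to rank one}
For a component $P$ as in the introduction and $L\in P$, put
\begin{equation}\label{epsP}
\epsilon(P)\coloneqq(-1)^{\kappa(L)+\dim B}.
\end{equation}
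It is independent of $L$ by Lemma~\ref{kappa}.

\begin{proof}[Proof of Theorem~\ref{thm4}]
By Lemma~\ref{hyp} and Proposition~\ref{compare}, the restriction of $[N(v)]^\vir$ to $h^{-1}(B^\circ)$ is $(-1)^\nu$ times the Behrend--Fantechi class of $\tau^{\le1}\TT_\fS$. By base change \cite[\S7]{BF}, $[N(v)_b]^\vir$ is then $(-1)^\nu$ times the class of the perfect obstruction theory dual to $\tau^{\le1}\TT_{\fS_b}$.

Consider a piece $P\times\Hilb_{n,\beta}(\Sigma)$. The variety $P$ is a component of a fibre of the norm map, so it is a torsor under an abelian variety of dimension $h^1(\ker\Tr)$. By \eqref{TS}, the $K$-theory class of $\tau^{\le1}\TT_{\fS_b}$ is
$$T_P+\RHom_\Sigma(I_C,I_C)_0[1]-H^2(\ker\Tr)\otimes\oo .$$
This is also the class of the product obstruction theory with a trivial summand $H^2(\ker\Tr)$ added to its obstruction sheaf. By \eqref{siebert}, the virtual class is zero if $H^2(\ker\Tr)\ne0$, and is $[P]\times[\Hilb_{n,\beta}(\Sigma)]^\vir$ otherwise.

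It remains to compute $\nu$ at a point $I$, with $E=\pi_*I$. The scalar summand $H^2(\oo_Y)$ of $\Ext^2_Y(E,E)$ lies in the image of $\pi_*$. So the cokernel in \eqref{nu} is that of the first map in the exact sequence
\begin{multline*}
\Ext^2_\Sigma(I,I)\to\Ext^2_Y(E,E)\to H^2(W(I,I))\to\Ext^3_\Sigma(I,I)\\
\to\Ext^3_Y(E,E)\to H^3(W(I,I))\to0 .
\end{multline*}
We have $\ext^3_\Sigma(I,I)=h^3(\oo_Y)+\dim B$ and $\ext^3_Y(E,E)=h^3(\oo_Y)+\ext^3_Y(E,E)_0$. Therefore $\nu=\kappa(I)+\dim B$ modulo $2$. Lemma~\ref{kappa} completes the proof.
\end{proof}

\begin{cor}\label{nefbig}
Let $K$ be nef and big, and let $r\ge2$ be such that $|rK|$ has a smooth member, as is the case for all large $r$. Let $\Sigma$ be the corresponding cyclic cover. The rank $r$ invariants of $Y$ vanish unless $d(v)=0$, and then
$$\DT_Y(v)=\sum_{L,n,\beta}(-1)^{\kappa(L)+\dim B+(r-1)n+(rL-\Lambda)\cdot\beta}\deg[\Hilb_{n,\beta}(\Sigma)]^\vir .$$
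The sum is over the finitely many triples with $\det\pi_*L\simeq\Lambda$ for which $\ch\pi_*(L\otimes I_C)=v$ for some $C\in\Hilb_{n,\beta}(\Sigma)$.
\end{cor}

\begin{proof}
For large $r$ a smooth member exists by the base point free theorem and Bertini's theorem. Kawamata--Viehweg vanishing gives $H^1(K^{-i})=H^2(K^{-i})=0$ for $i>0$. So each $P$ is a point and the second case of Theorem~\ref{thm4} applies. On every nonempty piece, $d(v)=-K_\Sigma\cdot\beta=-rK\cdot\beta\le0$. In particular $d(v)=0$ forces $K\cdot\beta=0$.
\end{proof}

\begin{rem}
For $K$ ample, Corollary~\ref{nefbig} gives an independent check of Theorem~\ref{thm3}. Only $\beta=0$ contributes. Since $N_{\Sigma/Z}=K_\Sigma$ and $[\Sigma]=r[Y]$ in $Z$,
$$\int_\Sigma c_3(T_\Sigma\otimes K_\Sigma)=\int_\Sigma c_3(T_Z)=r\int_Yc_3(T_Y\otimes K).$$
The rank one series of $\Sigma$ is $\M(-q)^{\int_\Sigma c_3(T_\Sigma\otimes K_\Sigma)}$ by \cite{LP,Li}. The sign $(-1)^{(r-1)n}$ turns it into the right-hand side of \eqref{ricolfi}. Thus the factor $r$ in Ricolfi's exponent is the degree of the spectral cover, and his sign is the one computed in Lemma~\ref{kappa}.
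\end{rem}

\appendix
\section{}

The first lemma is a case of the invariance of semi-Euler characteristics \cite{Kem}.

\begin{lem}\label{parity}
Let $W$ be a perfect complex on a variety $S$, with a perfect antisymmetric pairing $W\otimes W\to\oo_S[-3]$. Then $\sum_{i\ge2}\dim H^i(W|_s)$ is locally constant modulo $2$.
\end{lem}

\begin{proof}
Near a point $s_0$, represent $W$ by a complex of free modules whose differential $\partial$ vanishes at $s_0$. Represent the pairing by a map of complexes and antisymmetrise it. It is then termwise perfect near $s_0$. For $a,a'\in W^1$ we have
$$\langle\partial a,a'\rangle=\langle a,\partial a'\rangle=-\langle\partial a',a\rangle .$$
So $\partial\colon W^1\to W^2$ is skew-symmetric and has even rank at every point. Modulo $2$, the sum in question is this rank plus $\sum_{i\ge2}\rk W^i$.
\end{proof}

\begin{lem}\label{curves}
Let $\pi\colon\Sigma\to Y$ be a smooth spectral cover. The integral Chow group of $1$-cycles on $\Sigma$ is generated by smooth curves that are embedded by $\pi$ and have no component in the ramification divisor.
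\end{lem}

\begin{proof}
The class of an integral curve $C$ is $-c_2(\oo_C)$. Write $\oo_C$ in $K$-theory as a difference of vector bundles. Twisting a bundle changes $c_2$ by products of divisors, and a product of two very ample divisors is $c_2$ of the sum of the corresponding line bundles. So the Chow group is generated by classes $c_2(V)$, where $V$ has rank $e\ge2$ and $H^0(V)\to H^0(V|_z)$ is surjective for every subscheme $z$ of length two.

Such a class is represented by the degeneracy locus $C_0$ of $e-1$ general sections. The variety of $e\times(e-1)$ matrices of non-maximal rank has codimension two, and is smooth outside a locus of codimension six in the space of matrices. Hence $C_0$ is a smooth curve with no component in the ramification divisor. For the same reason, containing a given $z$ is a condition of codimension at least four on the sections.

The fibres of $\pi$ are finite subschemes of a line. So the subschemes $z$ lying in a fibre form a family that is finite over $Y$, of dimension at most three. A general $C_0$ contains none of them, and $\pi|_{C_0}$ is therefore an embedding.
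\end{proof}

\end{document}
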